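\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ib}{\mathfrak{I}_\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title[A short proof of the lower bound on Lyapunov exponents]{Random walks in small random potential: a short proof of the lower bound on the Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

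\begin{document}

\begin{abstract}
Mountford and Mourrat proved a sharp lower bound, as $\beta \to 0$, on the annealed Lyapunov exponent of the simple random walk on $\Z^d$, $d \ge 3$, in a nonnegative i.i.d.\ potential $\beta V$ that need not be integrable. We give a short and elementary proof of their theorem. A submultiplicative inequality reduces the problem to the crossing of one slab, which is then handled by a second moment computation and a supermartingale. The bound obtained is uniform in the direction and in the law of the potential.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix $d \ge 3$. We denote by $(S_k)_{k \ge 0}$ a simple random walk on $\Z^d$, with law $\PP_0$ and expectation $\EE_0$ when it starts at the origin. The walk moves in a \emph{potential} $(V(x))_{x \in \Z^d}$, made of i.i.d.\ random variables that are independent of the walk and have law $\mu$ on $[0,+\infty)$. Averaging over the potential is denoted by $\E$. Given a unit vector $\ell \in \R^d$, a real number $n \ge 0$ and $\beta > 0$, set
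$$
T_n(\ell) = \inf\{k \ge 0 : S_k \cdot \ell \ge n\},
$$
which is almost surely finite, and
\begin{equation}
\label{defen}
e_{\beta,n} = \E\EE_0\Bigg[ \exp\Bigg( -\sum_{k = 0}^{T_n(\ell)-1} \beta V(S_k) \Bigg) \Bigg].
\end{equation}
If each visit to a site $x$ kills the walk with probability $1-e^{-\beta V(x)}$, then $e_{\beta,n}$ is the averaged probability of reaching level $n$ alive. Its rate of exponential decay in $n$ is the \emph{annealed} point-to-hyperplane \emph{Lyapunov exponent} $\overline{\alpha}_\beta(\ell)$, see \cite{flu}.

For integrable $V$, Kosygina, Mountford and Zerner \cite{kmz} showed that $\overline{\alpha}_\beta(\ell) \sim \sqrt{2d\,\beta\,\E[V(0)]}$ as $\beta \to 0$. Mountford and Mourrat \cite{mm1,mm2} found that, for general~$V$, the role of $\beta\,\E[V(0)]$ is taken by
\begin{equation}
\label{defI}
\Ib = \int f(\beta z) \, \dd\mu(z), \qquad \text{where} \quad f(z) = q_d \, \frac{1-e^{-z}}{1-(1-q_d)e^{-z}}
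\end{equation}
and $q_d = \PP_0[S_k \neq 0 \text{ for all } k \ge 1] > 0$. The harder half of their result is the lower bound on the exponent, \cite[Theorem~1.1]{mm1}. The purpose of this note is to give a short proof of it, in the following form.

\begin{thm}
\label{t:main}
For every $\eps \in (0,1)$, there exists $\delta > 0$, depending only on $d$ and~$\eps$, such that whenever $\Ib \le \delta$, we have, for every unit vector $\ell$ and every $n \ge 0$,
\begin{equation}
\label{e:main}
e_{\beta,n} \le e^{4/\eps} \exp\Big( -(1-\eps) \sqrt{2d \, \Ib} \; n \Big).
\end{equation}
In particular, for each fixed $\mu$, the bound \eqref{e:main} holds for all sufficiently small $\beta$.
\end{thm}

\begin{rem}
The last sentence follows from the first, since $\Ib \to 0$ as $\beta \to 0$ by dominated convergence. It is the statement of \cite[Theorem~1.1]{mm1}, with $C = e^{4/\eps}$. The standing assumption $\E[V(0)] = +\infty$ of that paper is not needed here. The exponent is sharp by \cite{mm2}, a result that we neither use nor reprove.
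\end{rem}

Let us outline the argument. We cut space into disjoint slabs orthogonal to $\ell$, of width $L \approx K/\sqrt{2d\,\Ib}$, where $K$ is a large constant. While the walk is making its first crossing of a slab, we count only the potential inside that slab. The crossings are then independent. This throws away the cost of every excursion behind the current slab, and the main point is that little is lost. Indeed, if a standard Brownian motion is killed at rate $\lambda^2/2$ on the positive half-line only, then it travels from $0$ to $L$ with probability $1/\cosh(\lambda L) \le 2e^{-\lambda L}$, instead of $e^{-\lambda L}$. The loss is a factor $2$ per slab, which is harmless next to $e^{-K}$.

Since $K$ is fixed before $\beta$ tends to $0$, we can afford any error $o(1)$ in the probability of crossing a slab. A weak law of large numbers is therefore enough, and no large deviation estimate is required. To obtain it, we average over the potential first, and distribute the cost of each site among the visits to that site. The charge put on a visit depends only on the number of later returns. Its mean is exactly $\Ib$ and it never exceeds $\Ib/q_d$, whatever $\mu$ is, so large and small values of the potential are treated together.

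\medskip

\noindent \textbf{Related works.} The proof in \cite{mm1} is the only earlier one that we know of. It sorts sites by the size of their potential and distinguishes three regimes. It then relies on a multi-scale coarse-graining of the environment, on lattice animal and hitting probability estimates, and on a surgery of paths. None of these appears below.

The work closest to ours in method is \cite[Section~4]{kmz}, which was adapted to Brownian motion in \cite{ru}. From it we take the plan of averaging over the potential, cutting the path at the successive crossings of slabs of diffusive width, and estimating one piece. In \cite{kmz}, many pieces contribute to the cost of the same site. Their contributions can be added because the cost of a site is bounded below by a linear function of its local time, and this is no longer sharp when sites with $\beta V$ of order one matter. Here we assign each site to a single piece and keep the nonlinear cost.

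Lemma~\ref{l:lln} is a variant, with adapted weights, of the law of large numbers for the range and the multiple points of a transient walk \cite{de,et,pitt}; see also \cite{bk,ak}. Counting sites by looking at the future of the walk is a classical device in that subject, see \cite[Section~4]{spitzer}. Lemma~\ref{l:occupation} is a discrete version of the standard Brownian formula quoted above. We prove both lemmas in full.

\medskip

\noindent \textbf{Organization of the paper.} Section~\ref{s:slabs} contains the reduction to one slab. In Section~\ref{s:cost}, we estimate the cost of crossing it and deduce Theorem~\ref{t:main}. Section~\ref{s:extension} records two consequences of the uniformity in $\mu$.

\medskip

\noindent \textbf{Notations.} In Sections~\ref{s:slabs} and~\ref{s:cost}, we abbreviate $q = q_d$, $I = \Ib$, $T_n = T_n(\ell)$ and $e_n = e_{\beta,n}$. Note that $I \le q \le 1$. We assume $I > 0$, since otherwise \eqref{e:main} is obvious. We write $\F_k = \sigma(S_0,\ldots,S_k)$, $s \wedge t = \min(s,t)$ and $t_+ = \max(t,0)$. The symbol $|\cdot|$ stands for the Euclidean norm of a vector and for the cardinality of a set.

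\section{Disjoint slabs decouple}
\label{s:slabs}

For $L > 0$, let
$$
\K_L = \{k : 0 \le k < T_L \text{ and } S_k \cdot \ell \ge 0\}
$$
be the set of times spent in the slab $\{0 \le x \cdot \ell < L\}$ before crossing it, and let
$$
a_L = \E\EE_0\Bigg[ \exp\Bigg( -\sum_{k \in \K_L} \beta V(S_k) \Bigg) \Bigg].
$$

\begin{prop}
\label{p:slabs}
For every $L > 0$ and $n \ge 0$, we have $e_n \le a_L^{\lfloor n/(L+1) \rfloor}$.
\end{prop}

\begin{proof}
Since $e_n \le 1$ for all $n \ge 0$, it suffices to prove that $e_{n+L+1} \le e_n \, a_L$. Let $y = S_{T_n}$, so that $n \le y \cdot \ell \le n+1$. Put $S'_k = S_{T_n+k} - y$, and define $T'_L$ and $\K'_L$ from $S'$ as $T_L$ and $\K_L$ were defined from $S$. Before time $T_n + T'_L$, the walk $S$ stays strictly below level $n+L+1$. As $V \ge 0$, it follows that
$$
\sum_{k < T_{n+L+1}} V(S_k) \ \ge \ \sum_{k < T_n} V(S_k) + \sum_{k \in \K'_L} V(y + S'_k).
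$$
Fix the trajectory. The first sum on the right involves only sites with $x \cdot \ell < n$, and the second only sites with $x \cdot \ell \ge n$. The two sums are thus independent, and translation invariance of the potential gives
$$
\E\Big[ e^{-\beta \sum_{k < T_{n+L+1}} V(S_k)} \Big] \le \E\Big[ e^{-\beta \sum_{k < T_n} V(S_k)} \Big] \ \E\Big[ e^{-\beta \sum_{k \in \K'_L} V(S'_k)} \Big].
$$
The first factor is $\F_{T_n}$-measurable. The second is a function of $S'$, which is independent of $\F_{T_n}$ and has law $\PP_0$. Applying $\EE_0$ yields $e_{n+L+1} \le e_n \, a_L$.
\end{proof}

\section{The cost of crossing one slab}
\label{s:cost}

\subsection{Charging each visit}
Let $\xi = e^{-\beta V(0)}$. For integers $j \ge 0$, set
$$
c(j) = \E\big[ \xi^j (1-\xi) \big],
$$
which is nonnegative and nonincreasing in $j$. We define the \emph{charge} at time $k$ by
$$
Y_k = c(N_k), \qquad \text{where} \quad N_k = |\{i > k : S_i = S_k\}|.
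$$
The variable $N_k$ is a function of the increments of the walk after time $k$, and $\PP_0[N_k = j] = q(1-q)^j$. Hence $Y_k$ is independent of $\F_k$, and
\begin{equation}
\label{e:mean}
\EE_0[Y_k] = \sum_{j \ge 0} q(1-q)^j c(j) = \E\bigg[ \frac{q\,(1-\xi)}{1-(1-q)\xi} \bigg] = I.
\end{equation}
Keeping only the term $j = 0$ shows that $q\,c(0) \le I$, so that
\begin{equation}
\label{e:bounded}
0 \le c(j) \le I/q \qquad \text{for all } j \ge 0.
\end{equation}

\begin{lem}
\label{l:charge}
Fix a trajectory that visits each site finitely often, and a finite set $\K$ of times. Then
$$
\E\Bigg[ \exp\Bigg( -\sum_{k \in \K} \beta V(S_k) \Bigg) \Bigg] \le \exp\Bigg( -\sum_{k \in \K} Y_k \Bigg).
$$
\end{lem}

\begin{proof}
Both sides factorize over sites. Consider a site $x$, and let $k_0 > k_1 > \cdots > k_{r-1}$ be the times in $\K$ at which the walk is at $x$. Then $N_{k_j} \ge j$, so $Y_{k_j} \le c(j)$. The factor of $x$ on the left-hand side is
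$$
\E[\xi^r] = 1 - \sum_{j < r} c(j) \le \exp\Bigg( -\sum_{j < r} c(j) \Bigg) \le \exp\Bigg( -\sum_{j < r} Y_{k_j} \Bigg),
$$
and the last expression is its factor on the right-hand side.
\end{proof}

\subsection{The charges average out}
Let $\rho = \max\{i \ge 0 : S_i = S_0\}$. By transience, $\rho$ is almost surely finite.

\begin{lem}
\label{l:lln}
Let $M$ be a positive integer. Let $(w_k)_{k \ge 0}$ be $\{0,1\}$-valued random variables such that $w_k$ is $\F_k$-measurable and $\sum_k w_k \le M$. Then
$$
\EE_0\Bigg[ \bigg( \sum_{k \ge 0} w_k (Y_k - I) \bigg)^{2} \Bigg] \le 2 \, (I/q)^2 \, M \ \EE_0[\rho \wedge M].
$$
\end{lem}

\begin{proof}
Write $D_k = w_k(Y_k - I)$. By \eqref{e:bounded}, $\sum_k |D_k| \le MI/q$, so we may exchange sums and expectations. Let $\rho_k = \max\{i \ge 0 : S_{k+i} = S_k\}$, which is independent of $\F_k$ and distributed as $\rho$. For $m \ge k$, let
$$
Y_{k,m} = c\big( |\{i : k < i \le m, \ S_i = S_k\}| \big).
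$$
This variable is $\F_m$-measurable, and it equals $Y_k$ unless $m - k < \rho_k$. Since $Y_m - I$ is centred and independent of $\F_m$, it is orthogonal to $w_k w_m (Y_{k,m} - I)$. Using also \eqref{e:bounded}, we get
$$
\EE_0[D_k D_m] = \EE_0\big[ w_k w_m (Y_k - Y_{k,m})(Y_m - I) \big] \le (I/q)^2 \ \EE_0\big[ w_k w_m \1_{\{m-k < \rho_k\}} \big].
$$
Now $\sum_{m \ge k} w_m \1_{\{m-k < \rho_k\}} \le \rho_k \wedge M$, and $\rho_k$ is independent of $w_k$. Therefore
$$
\EE_0\Bigg[ \bigg( \sum_{k} D_k \bigg)^{2} \Bigg] \le 2 \sum_{k} \sum_{m \ge k} \EE_0[D_k D_m] \le 2\,(I/q)^2 \sum_k \EE_0[w_k] \ \EE_0[\rho \wedge M],
$$
and $\sum_k \EE_0[w_k] \le M$.
\end{proof}

\subsection{The time spent in the slab}
Define $\lambda > 0$ by
\begin{equation}
\label{deflambda}
\cosh \lambda = 1 + d \, I,
\end{equation}
so that $\lambda \sim \sqrt{2d\,I}$ as $I \to 0$.

\begin{lem}
\label{l:occupation}
For every $L \ge 1$, we have $\EE_0\big[ e^{-I |\K_L|} \big] \le 1/\cosh(\lambda(L-1))$.
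\end{lem}

\begin{proof}
Let $h(x) = \cosh(\lambda (x \cdot \ell - 1)_+)$, and let $Ph(x)$ be the average of $h$ over the $2d$ neighbours of $x$. If $x \cdot \ell < 0$, then $Ph(x) = 1 = h(x)$. For arbitrary $x$, put $t = (x \cdot \ell - 1)_+$. A step along the $i$-th axis changes $x \cdot \ell$ by $\pm \ell_i$, and $(x \cdot \ell \pm \ell_i - 1)_+ \le |t \pm \ell_i|$. Hence
$$
Ph(x) \le \frac{1}{2d} \sum_{i=1}^d \big[ \cosh(\lambda(t + \ell_i)) + \cosh(\lambda(t - \ell_i)) \big] = \frac{h(x)}{d} \sum_{i=1}^d \cosh(\lambda \ell_i).
$$
Comparing power series gives $\cosh(\lambda \ell_i) \le 1 + \ell_i^2 (\cosh \lambda - 1)$. Since $\sum_i \ell_i^2 = 1$, we obtain $Ph(x) \le (1+I) \, h(x) \le e^{I} h(x)$. These two observations show that
$$
h(S_k) \, \exp\Bigg( -I \sum_{i < k} \1_{\{S_i \cdot \ell \ge 0\}} \Bigg), \qquad k \ge 0,
$$
is a nonnegative supermartingale. It starts from $1$, and at time $T_L$ it is at least $\cosh(\lambda(L-1)) \, e^{-I|\K_L|}$. The lemma follows by optional stopping.
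\end{proof}

\subsection{Choosing the width of the slab}

\begin{prop}
\label{p:oneslab}
Let $K \ge 1$ and $L = 1 + K/\lambda$. If $I$ is smaller than a positive constant depending only on $d$ and $K$, then $a_L \le 4 e^{-K}$.
\end{prop}

\begin{proof}
Let $M = \lceil K/I \rceil$, so that $K \le IM \le K+1$ and $1/M \le I$. Set $w_k = 1$ if $k \in \K_L$ and fewer than $M$ elements of $\K_L$ precede $k$, and $w_k = 0$ otherwise. Then $w_k$ is $\F_k$-measurable and $\sum_k w_k = |\K_L| \wedge M$. We discard the times with $w_k = 0$ and apply Lemma~\ref{l:charge}. Since $s \mapsto e^{-s}$ is $1$-Lipschitz on $[0,+\infty)$, this gives
$$
a_L \le \EE_0\Big[ e^{-\sum_k w_k Y_k} \Big] \le \EE_0\Big[ e^{-I (|\K_L| \wedge M)} \Big] + \EE_0\bigg[ \, \Big| \sum_k w_k (Y_k - I) \Big| \, \bigg].
$$
By Lemma~\ref{l:occupation}, the first term on the right is at most $1/\cosh K + e^{-IM} \le 3e^{-K}$. By Lemma~\ref{l:lln} and the Cauchy--Schwarz inequality, the second is at most
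$$
\frac{IM}{q} \sqrt{2 \, \EE_0[1 \wedge (\rho/M)]} \le \frac{K+1}{q} \sqrt{2 \, \EE_0[1 \wedge (I\rho)]}.
$$
This bound depends only on $d$, $K$ and $I$. As $\rho$ is almost surely finite, it tends to $0$ with $I$ by dominated convergence, and so it is less than $e^{-K}$ for small $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $K = 4/\eps$ and $L = 1 + K/\lambda$. For $I$ small enough, Proposition~\ref{p:oneslab} gives $a_L \le 4e^{-K} \le e^{-(K-2)}$. Then, by Proposition~\ref{p:slabs},
$$
e_n \le \exp\bigg( -(K-2) \Big( \frac{n}{L+1} - 1 \Big) \bigg) \le e^{K} \exp\bigg( -\frac{K-2}{K+2\lambda} \, \lambda \, n \bigg).
$$
As $I \to 0$, we have $\lambda \sim \sqrt{2d\,I}$ and $(K-2)/(K+2\lambda) \to 1 - \eps/2$. The coefficient of $n$ is thus at least $(1-\eps)\sqrt{2d\,I}$ in absolute value once $I$ is small enough. Both smallness conditions on $I$ involve only $d$ and $\eps$.
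\end{proof}

\section{Varying potentials and Green functions}
\label{s:extension}

Since $\delta$ does not depend on $\mu$, the law of the potential may vary with $\beta$.

\begin{cor}
\label{c:varying}
For each $\beta > 0$, let $V_\beta$ be a nonnegative i.i.d.\ potential, and suppose that $\beta V_\beta(0) \to 0$ in probability as $\beta \to 0$. Let $\eps \in (0,1)$. For all sufficiently small $\beta$, the bound \eqref{e:main} holds with $V$ replaced by $V_\beta$ and $\Ib$ by $\E[f(\beta V_\beta(0))]$.
\end{cor}

\begin{proof}
The function $f$ is bounded, continuous and zero at $0$. Hence $\E[f(\beta V_\beta(0))]$ tends to $0$, and Theorem~\ref{t:main} applies.
\end{proof}

In \cite[Section~6]{mm1}, this conclusion is reached under two further hypotheses on the laws of the $V_\beta$. The same section derives a bound on the Green function of the Anderson Hamiltonian, which we can recover as follows. Let $\triangle = P - \mathrm{Id}$, where $P$ is the transition operator of the walk, and let $G_\beta$ be the Green function of $-\triangle + \beta V$. By \cite[Proposition~2]{zer},
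\begin{equation}
\label{e:green}
G_\beta(0,y) = \sum_{m \ge 0} \EE_0\Big[ e^{-\sum_{k=0}^m W(S_k)} \, \1_{\{S_m = y\}} \Big], \qquad \text{where } W = \log(1+\beta V).
\end{equation}

\begin{cor}
\label{c:green}
Let $\eps$ and $\delta$ be as in Theorem~\ref{t:main}, and suppose that
$$
J_\beta = \int \frac{q_d \, \beta z}{q_d + \beta z} \, \dd\mu(z)
$$
is at most $\delta$. Then, for every $y \in \Z^d \setminus \{0\}$,
$$
\E[G_\beta(0,y)] \le q_d^{-1} \, e^{4/\eps} \exp\Big( -(1-\eps) \sqrt{2d \, J_\beta} \; |y| \Big).
$$
\end{cor}

\begin{proof}
Take $\ell = y/|y|$ and $T = T_{|y|}(\ell)$. No visit to $y$ occurs before time $T$, and from any starting point the mean number of visits to $y$ is at most $q_d^{-1}$. By \eqref{e:green} and the strong Markov property,
$$
G_\beta(0,y) \le q_d^{-1} \, \EE_0\Big[ e^{-\sum_{k < T} W(S_k)} \Big].
$$
It remains to apply Theorem~\ref{t:main} with $W$ in place of $\beta V$, noting that $f(\log(1+z)) = q_d z/(q_d+z)$.
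\end{proof}

\begin{thebibliography}{KMZ11}

\bibitem[AK20]{ak} I.M.\ Asymont, D.\ Korshunov. Strong law of large numbers for a function of the local times of a transient random walk in $\Z^d$. \emph{J.\ Theoret.\ Probab.}\ \textbf{33} (2020). arXiv:1908.06611.

\bibitem[BK09]{bk} M.\ Becker, W.\ K\"onig. Moments and distribution of the local times of a transient random walk on $\Z^d$. \emph{J.\ Theoret.\ Probab.}\ \textbf{22} (2009). arXiv:0708.4408.

\bibitem[DE51]{de} A.\ Dvoretzky, P.\ Erd\H{o}s. Some problems on random walk in space. \emph{Proc.\ Second Berkeley Symp.\ Math.\ Statist.\ Probab.}, 353--367 (1951).

\bibitem[ET60]{et} P.\ Erd\H{o}s, S.J.\ Taylor. Some problems concerning the structure of random walk paths. \emph{Acta Math.\ Acad.\ Sci.\ Hungar.}\ \textbf{11}, 137--162 (1960).

\bibitem[Fl07]{flu} M.\ Flury. Large deviations and phase transition for random walks in random nonnegative potentials. \emph{Stochastic Process.\ Appl.}\ \textbf{117} (5), 596--612 (2007).

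\bibitem[KMZ11]{kmz} E.\ Kosygina, T.\ Mountford, M.P.W.\ Zerner. Lyapunov exponents of Green's functions for random potentials tending to zero. \emph{Probab.\ Theory Related Fields} \textbf{150}, 43--59 (2011). arXiv:0903.4928.

\bibitem[MM13]{mm1} T.\ Mountford, J.-C.\ Mourrat. Lyapunov exponents of random walks in small random potential: the lower bound. \emph{Comm.\ Math.\ Phys.}\ \textbf{323} (3), 1071--1120 (2013). arXiv:1206.6568.

\bibitem[MM14]{mm2} T.\ Mountford, J.-C.\ Mourrat. Lyapunov exponents of random walks in small random potential: the upper bound. arXiv:1404.7051 (2014).

\bibitem[Pi74]{pitt} J.H.\ Pitt. Multiple points of transient random walks. \emph{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{43}, 195--199 (1974).

\bibitem[Ru11]{ru} J.\ Rue\ss. Lyapunov exponents of Brownian motion: decay rates for scaled Poissonian potentials and bounds. arXiv:1101.3404 (2011).

\bibitem[Sp76]{spitzer} F.\ Spitzer. \emph{Principles of random walk}, second edition. Springer (1976).

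\bibitem[Ze98]{zer} M.P.W.\ Zerner. Directional decay of the Green's function for a random nonnegative potential on $\mathbf{Z}^d$. \emph{Ann.\ Appl.\ Probab.}\ \textbf{8} (1), 246--280 (1998).

\end{thebibliography}

\end{document}
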